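\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\VA}{\mathrm{VA}}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Link}{\mathrm{Link}}

\title{Retractions and the cube complex of a virtual Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a Coxeter graph $\Gamma$ and an elemental complex $\DD$ over it, G\'alvez Mateos and Paris built a simply connected cube complex $\Xi_\DD$ with a cocompact action of the virtual Artin group $\VA[\Gamma]$, and showed that it is CAT(0) exactly when $\DD$ is flag.
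We give a short proof of their results.
It rests on an explicit set-theoretic retraction of $\VA[\Gamma]$ onto each standard parabolic subgroup.
We need only textbook facts on Coxeter groups and Gromov's link condition, and we assume no theorem on Artin groups or virtual Artin groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $\Gamma$ is a \emph{Coxeter graph} with finite vertex set $S$.
It encodes numbers $m_{s,t}=m_{t,s}$ for $s,t\in S$, where $m_{s,s}=1$ and $m_{s,t}\in\{2,3,\dots,\infty\}$ if $s\ne t$.
Write $(a,b)_m$ for the word of length $m$ that alternates between $a$ and $b$ and ends with $b$.
The \emph{Artin group} $A[\Gamma]$ has generating set $S$ and a relation $(s,t)_m=(t,s)_m$ whenever $s\neq t$ and $m=m_{s,t}<\infty$.
Adding the relations $s^2=1$ gives the \emph{Coxeter group} $W=W[\Gamma]$.

The \emph{virtual Artin group} $G=\VA[\Gamma]$ has two generators $\sigma_s,\tau_s$ for each $s\in S$.
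Its relations are listed below; in the last two lines, $(s,t)$ ranges over the ordered pairs with $s\ne t$ and $m=m_{s,t}<\infty$.
\begin{itemize}
\item[(V1)] $\tau_s^2=1$;
\item[(V2)] $(\sigma_s,\sigma_t)_m=(\sigma_t,\sigma_s)_m$ and $(\tau_s,\tau_t)_m=(\tau_t,\tau_s)_m$;
\item[(V3)] $(\tau_s,\tau_t)_{m-1}\,\sigma_s=\sigma_{s'}\,(\tau_s,\tau_t)_{m-1}$, with $s'=s$ for $m$ even and $s'=t$ for $m$ odd.
\end{itemize}
This generalization of virtual braid groups is due to Bellingeri, Paris and Thiel \cite{BPT23}.
For $X\subseteq S$, put $W_X=\langle X\rangle\le W$ and $G_X=\langle\sigma_x,\tau_x\mid x\in X\rangle\le G$.
The groups $G_X$ are the \emph{standard parabolic subgroups} of $G$, their conjugates are the \emph{parabolic subgroups}, and we call the sets $gG_X$ \emph{standard cosets}.

An \emph{elemental complex} over $\Gamma$ is a family $\DD$ of subsets of $S$ that is closed under taking subsets and contains $\emptyset$, all singletons, and all pairs $\{s,t\}$ with $m_{s,t}<\infty$.
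In particular it is a simplicial complex on $S$.
A simplicial complex is \emph{flag} if each finite set of pairwise adjacent vertices is a simplex.

Godelle and Paris \cite{GP12} attached to such a family a cube complex with an action of $A[\Gamma]$, generalizing the Deligne complex of Charney and Davis \cite{CD95}.
G\'alvez Mateos and Paris \cite{GMP26} introduced its virtual counterpart $\Xi_\DD$.
The vertices of $\Xi_\DD$ are the cosets $gG_X$ with $X\in\DD$, and its cubes are the intervals for inclusion (see Section~\ref{sec3}).
Our purpose is to give a simpler proof of their two theorems.
A cube complex is called \emph{locally regular} if its vertex links are simplicial complexes, and an action is called \emph{regular} if an element that preserves a cell fixes all of its points.

\begin{thm}[G\'alvez Mateos--Paris \cite{GMP26}]\label{thm1_1}
The following hold for every elemental complex $\DD$ over $\Gamma$.
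\begin{itemize}
\item[(1)] $\Xi_\DD$ is a connected, simply connected, locally regular cube complex.
\item[(2)] The action of $\VA[\Gamma]$ on $\Xi_\DD$ is isometric, regular and cocompact.
\item[(3)] All cell stabilizers are parabolic subgroups.
\end{itemize}
\end{thm}

\begin{thm}[G\'alvez Mateos--Paris \cite{GMP26}]\label{thm1_2}
An elemental complex $\DD$ over $\Gamma$ is flag if and only if $\Xi_\DD$ is CAT(0).
\end{thm}

When $\DD$ consists of the sets $X$ with $W_X$ finite, part of Theorem~\ref{thm1_1} was found independently by Gavazzi and Martin \cite{GM26}, who study another metric on the same space.

The difficulty lies in two algebraic statements.
One is the equality $G_X\cap G_Y=G_{X\cap Y}$.
The other is the \emph{Helly property}: finitely many standard cosets that meet pairwise have a common element.
In \cite{GMP26} the first is quoted from \cite{GGP26}.
The second is obtained from the description in \cite{BPT23} of $G$ as a semidirect product of $W$ with an Artin group whose generators are indexed by the roots of $W$.
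That argument also needs the compatibility of this decomposition with parabolic subgroups \cite{GGP26}, the Helly property for Coxeter groups, and the Helly property for Artin groups \cite{GP12}, extended to infinite rank.
We use none of these results.
Instead we define a retraction $G\to G_X$ directly on the generators, and both statements follow from it in a few lines.

The model for our retraction is a known one for Artin groups.
It originates in the retraction of the Salvetti complex in \cite{GP12}, is implicit in the work of Charney and Paris \cite{CP14}, and was made explicit by Blufstein and Paris \cite{BP23}.
The closest earlier work is that of Godelle \cite{God23} (continued in \cite{DGM24}), who constructs it algebraically and uses it to compute intersections of standard parabolic subgroups.
The three cases in the proof of Lemma~\ref{lem2_2} are his.
What we add is the observation that (V3) has the symmetry this argument requires, once both $\sigma_s$ and $\tau_s$ are sent to $s\in W$, and that the resulting map makes the structure theory of $G$ unnecessary.
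Our deduction of the Helly property imitates the usual one for gated sets (see \cite{DS87}).
Simple connectivity is proved by the classical Cayley graph argument for coset complexes (compare \cite{AH93}), and the last step is Gromov's criterion, as in \cite{CD95,GP12,GMP26}.

Section~\ref{sec2} constructs the retraction, and Section~\ref{sec3} describes the cubes of $\Xi_\DD$.
Section~\ref{sec4} contains the proof of Theorem~\ref{thm1_1}, and Section~\ref{sec5} that of Theorem~\ref{thm1_2}.

\section{Standard parabolic subgroups: retractions}\label{sec2}

Let $\ell$ be the word length on $W$.
The group $W$ acts faithfully on $\bigoplus_{s\in S}\R\alpha_s$ by its canonical representation, preserving a symmetric bilinear form with $\langle\alpha_s,\alpha_s\rangle=2$.
Each \emph{root} $\beta=w\alpha_s$ is positive or negative, and $wsw^{-1}$ acts as the reflection $v\mapsto v-\langle v,\beta\rangle\beta$ along $\beta$.
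We use the following standard facts, where $s,t\in S$, $w\in W$ and $X\subseteq S$.
\begin{itemize}
\item[(C1)] The order of $st$ is $m_{s,t}$, and $W_X\cap S=X$ \cite[\S\S5.3--5.5]{Hum90}.
\item[(C2)] Each coset $W_Xw$ contains exactly one element of the set
\[
R_X=\{u\in W\mid \ell(xu)>\ell(u)\text{ for all }x\in X\}
\]
\cite[\S2.4]{BB05}.
\item[(C3)] We have $\ell(sw)>\ell(w)$ if and only if $w^{-1}\alpha_s$ is positive, and $\alpha_s$ is the only positive root that $s$ makes negative \cite[\S\S5.4, 5.6]{Hum90}.
\item[(C4)] $W_X$ is the stabilizer of the linear form $f_X$ given by $f_X(\alpha_s)=0$ for $s\in X$ and $f_X(\alpha_s)=1$ for $s\notin X$ \cite[\S5.13]{Hum90}.
\end{itemize}
Both parts of the next lemma are well known, the first being Deodhar's lemma \cite{Deo77}.

\begin{lem}\label{lem2_1}
Let $X\subseteq S$, $w\in R_X$ and $s\in S$.
\begin{itemize}
\item[(1)] If $wsw^{-1}\notin X$, then $ws\in R_X$ and $wsw^{-1}\notin W_X$.
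\item[(2)] Let $t\in S\setminus\{s\}$ with $m=m_{s,t}<\infty$.
Then $W_X$ contains none, exactly one, or all of the $m$ distinct elements $r_i=w(st)^{i-1}sw^{-1}$, $1\le i\le m$.
\end{itemize}
\end{lem}

\begin{proof}
{\it Part (1).}
If $ws\notin R_X$, then for some $x\in X$ the positive root $w^{-1}\alpha_x$ is made negative by $s$.
This gives $w\alpha_s=\alpha_x$, so $wsw^{-1}=x$, contrary to the hypothesis.
Hence $ws\in R_X$.
By (C2) we get $W_Xws\ne W_Xw$, that is, $wsw^{-1}\notin W_X$.

{\it Part (2).}
The $r_i$ are distinct by (C1), so they are reflections along pairwise non-proportional roots $\beta_i$, all in the plane $w(\R\alpha_s+\R\alpha_t)$.
By (C4), $r_i\in W_X$ if and only if $f_X(\beta_i)=0$.
If $f_X$ vanishes on two of the $\beta_i$, it vanishes on the plane.
\end{proof}

We write a generator of $G$ as $a_s$, where $a\in\{\sigma,\tau\}$ is its \emph{kind} and $s$ its \emph{subscript}.
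Every relation in (V2) and (V3) has the following symmetry.
\begin{itemize}
\item[$(*)$] The subscripts of the two sides spell the words $sts\cdots$ and $tst\cdots$ of length $m$, and the $i$-th letter of one side has the same kind as the $(m+1-i)$-th letter of the other.
\end{itemize}
In particular, $a_s\mapsto s$ defines a homomorphism $\pi:G\to W$, and $\pi(G_X)=W_X$.

\begin{lem}\label{lem2_2}
For each $X\subseteq S$, there is a right action of $G$ on $G_X\times R_X$ given by
\begin{equation}\label{eq2_1}
(h,w)\cdot a_s=
\begin{cases}
(ha_x,\,w)&\text{if } wsw^{-1}=x\in X,\\
(h,\,ws)&\text{if } wsw^{-1}\notin X.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
The formula makes sense by Lemma~\ref{lem2_1}(1).
Replacing $w$ with $ws$ does not change $wsw^{-1}$.
So $a_s$ acts bijectively, its inverse being given by the same formula with $a_x^{-1}$ in place of $a_x$.
In particular $\tau_s^2$ acts trivially.
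In the first case of \eqref{eq2_1} we say that the letter $a_s$ is \emph{recorded} as $a_x$.
Note that, in both cases,
\begin{equation}\label{eq2_2}
(h,w)\cdot a_s=(h',w')\quad\Longrightarrow\quad \pi(h')\,w'=\pi(h)\,w\,s.
\end{equation}

Let $U$ and $U'$ be the sides of a relation in (V2) or (V3), with subscripts $s_1s_2\cdots s_m=sts\cdots$ and $tst\cdots$ respectively.
Apply them letter by letter to a pair $(h,w)$, and write
\[
(h,w)\cdot U=(hk,z),\qquad (h,w)\cdot U'=(hk',z').
\]
The two subscript words are equal in $W$, so \eqref{eq2_2} gives $\pi(k)z=\pi(k')z'$.
By (C2), $z=z'$ and $\pi(k)=\pi(k')$.
We must show that $k=k'$.

By \eqref{eq2_2}, just before the $i$-th letter of $U$ is applied, the second coordinate lies in $W_Xws_1\cdots s_{i-1}$.
By Lemma~\ref{lem2_1}(1), this letter is therefore recorded if and only if $W_X$ contains
\[
(ws_1\cdots s_{i-1})\,s_i\,(ws_1\cdots s_{i-1})^{-1}=w(st)^{i-1}sw^{-1}=r_i.
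\]
Likewise, the $(m+1-i)$-th letter of $U'$ is recorded if and only if $W_X$ contains $w(ts)^{m-i}tw^{-1}$.
This element is again $r_i$, because $(st)^m=1$.
Lemma~\ref{lem2_1}(2) leaves three cases.
\begin{itemize}
\item No letter is recorded on either side.
Then $k=k'=1$.
\item Exactly one letter is recorded on each side.
By $(*)$, $k$ and $k'$ are generators of the same kind.
They have the same subscript since $\pi(k)=\pi(k')$.
\item All letters are recorded.
Then the second coordinate remains $w$ throughout, and $x=wsw^{-1}$ and $y=wtw^{-1}$ lie in $X$.
The elements $k,k'$ are obtained from $U,U'$ by changing the subscripts $s,t$ to $x,y$.
As $m_{x,y}=m$ by (C1), the equality $k=k'$ is a defining relation of $G$.\qedhere
\end{itemize}
\end{proof}

\begin{defin}
The \emph{retraction} $\rho_X:G\to G_X$ is the map of sets that sends $g$ to the first coordinate of $(1,1)\cdot g$.
\end{defin}

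\begin{prop}\label{prop2_3}
For $X,Y\subseteq S$ and $h\in G_X$, we have $\rho_X(h)=h$ and $\rho_X(hG_Y)\subseteq hG_{X\cap Y}$.
\end{prop}

\begin{proof}
Writing $h$ as a word with subscripts in $X$, we find $(1,1)\cdot h=(h,1)$.
This pair belongs to the set $hG_{X\cap Y}\times(R_X\cap W_Y)$, and it suffices to see that this set is preserved by $a_s^{\pm1}$ for $s\in Y$.
That follows from \eqref{eq2_1}: if $w\in W_Y$, then $ws\in W_Y$, and if moreover $wsw^{-1}=x\in X$, then $x\in X\cap W_Y=X\cap Y$.
\end{proof}

\begin{corl}\label{corl2_4}\leavevmode
\begin{itemize}
\item[(1)] $G_X\cap G_Y=G_{X\cap Y}$ for all $X,Y\subseteq S$.
\item[(2)] Standard cosets $C_1,\dots,C_p$ that meet pairwise have a common element.
\end{itemize}
\end{corl}

\begin{proof}
{\it Part (1).}
If $g\in G_X\cap G_Y$, then $g=\rho_X(g)\in G_{X\cap Y}$.
The other inclusion is clear.

{\it Part (2).}
We may assume that $p\ge2$ and, after a translation, that $C_p=G_X$.
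By induction on $p$ there is $g\in C_1\cap\dots\cap C_{p-1}$.
For $i<p$, the coset $C_i$ meets $G_X$, so it can be written $hG_Y$ with $h\in G_X$.
Then $\rho_X(g)\in hG_{X\cap Y}\subseteq C_i\cap C_p$.
Thus $\rho_X(g)$ lies in all $p$ cosets.
\end{proof}

\begin{rem}
Let $\Gamma_X$ be the full subgraph of $\Gamma$ on $X$, and let $\iota:\VA[\Gamma_X]\to G_X$ be the natural surjection.
In the first coordinate, the proof of Lemma~\ref{lem2_2} uses only defining relations with subscripts in $X$.
So \eqref{eq2_1} also defines an action of $G$ on $\VA[\Gamma_X]\times R_X$.
There $(1,1)\cdot\iota(h)=(h,1)$, so $\iota$ is an isomorphism.
This recovers \cite[Theorem~1.1]{GGP26}, which is the reason $G_X$ is written $\VA[\Gamma_X]$ in \cite{GMP26}.
We will not need it.
\end{rem}

\section{Virtual Godelle--Paris complex: cubes as intervals}\label{sec3}

For the rest of the paper, $\DD$ is an elemental complex over $\Gamma$.

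\begin{defin}[\cite{GMP26}]
Order the set $\CC_\DD=\{gG_X\mid g\in G,\ X\in\DD\}$ by inclusion.
Its finite chains are the simplices of a simplicial complex, whose geometric realization $\Xi_\DD$ is the \emph{virtual Godelle--Paris complex}.
\end{defin}

An inclusion $gG_X\subseteq hG_Y$ implies $G_X\subseteq G_Y$, and hence $X\subseteq Y$, by applying $\pi$ and (C1).
So a coset $gG_X$ determines $X$, which we call its \emph{type}.
The cosets of type $\emptyset$ are the singletons $\{g\}$.
By Corollary~\ref{corl2_4}(1), $gG_X\cap gG_Y=gG_{X\cap Y}$.
Hence the intersection of two members of $\CC_\DD$ is either empty or a member of $\CC_\DD$.

Let $A\subseteq B$ be members of $\CC_\DD$ of types $X$ and $Y$, and let $g\in A$.
The interval
\[
[A,B]=\{gG_Z\mid X\subseteq Z\subseteq Y\}
\]
is isomorphic to the poset of subsets of $Y\setminus X$.
Let $Q(A,B)$ be the full subcomplex of $\Xi_\DD$ that it spans.
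Sending subsets to their characteristic vectors identifies $Q(A,B)$ with the Euclidean cube $[0,1]^{Y\setminus X}$ in its standard triangulation.
The faces of this cube, with their metrics, are the cubes spanned by the subintervals of $[A,B]$.
In \cite{GMP26}, the cube $Q(A,B)$ is denoted by $C(g,X,Y)$.

\begin{prop}\label{prop3_1}
The cubes $Q(A,B)$ cover $\Xi_\DD$, and two of them are either disjoint or meet in a common face.
They therefore make $\Xi_\DD$ a cube complex, of dimension at most $|S|$.
\end{prop}

\begin{proof}
A chain lies in the interval between its extremes, so the cubes cover $\Xi_\DD$.
The intersection of $Q(A,B)$ and $Q(A',B')$ is the full subcomplex spanned by the finite set
\[
I=\{C\in\CC_\DD\mid A\cup A'\subseteq C\subseteq B\cap B'\}.
\]
If $I\ne\emptyset$, then $A''=\bigcap_{C\in I}C$ and $B\cap B'$ contain $A$, so they belong to $\CC_\DD$.
Hence $I=[A'',B\cap B']$, which is a subinterval of both $[A,B]$ and $[A',B']$.
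\end{proof}

\section{Proof of Theorem \ref{thm1_1}}\label{sec4}

The link $\Link_v(E)$ of a vertex $v$ in a cube complex $E$ has a vertex for each edge at $v$.
It has a simplex for each cube of positive dimension containing $v$, spanned by the edges of that cube at $v$.

\begin{lem}\label{lem4_1}
Every vertex link of $\Xi_\DD$ is a simplicial complex.
\end{lem}

\begin{proof}
Since the cubes are embedded, it is enough to show that two cubes with the same edges at a common vertex $v$ are equal.
By Proposition~\ref{prop3_1}, they meet in a common face.
This face contains all their edges at $v$, so it is the whole of each cube.
\end{proof}

\begin{lem}\label{lem4_2}
The space $\Xi_\DD$ is connected and simply connected.
\end{lem}

\begin{proof}
We work with the simplicial structure.
For $B\in\CC_\DD$, the members of $\CC_\DD$ contained in $B$ span a subcomplex $K(B)$.
It is a cone with apex $B$, hence contractible.
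Let $\Lambda$ be the Cayley graph of $G$ for the generators $a_s$.
Define $\varphi:\Lambda\to\Xi_\DD$ by sending $g$ to $\{g\}$, and the edge from $g$ to $ga_s$ to the path $(\{g\},\,gG_{\{s\}},\,\{ga_s\})$.
Every $K(B)$ meets the connected set $\varphi(\Lambda)$, so $\Xi_\DD$ is connected.
We show that $\varphi_*:\pi_1(\Lambda,1)\to\pi_1(\Xi_\DD,\{1\})$ is both surjective and trivial.

Let $(B_0,\dots,B_n)$ be an edge loop with $B_0=B_n=\{1\}$.
Consecutive vertices are nested, so we can pick $g_i\in B_{i-1}\cap B_i$ for $1\le i\le n$; note that $g_1=g_n=1$.
Since $\{g_i\}$, $B_{i-1}$ and $B_i$ lie in a simplex, the loop is homotopic to the concatenation of the paths $(\{g_i\},B_i,\{g_{i+1}\})$ for $1\le i<n$.
Join $g_i$ to $g_{i+1}$ by a path $\gamma_i$ in $\Lambda$ whose labels have subscripts in the type of $B_i$.
Both $\varphi(\gamma_i)$ and $(\{g_i\},B_i,\{g_{i+1}\})$ lie in $K(B_i)$, so they are homotopic relative to their ends.
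Thus $\varphi_*$ is surjective.

The group $\pi_1(\Lambda,1)$ is generated by loops freely homotopic to a loop that reads a defining relator from some vertex $g$.
The subscripts of this relator form a set $X=\{s\}$, or $X=\{s,t\}$ with $m_{s,t}<\infty$, and in either case $X\in\DD$.
So $\varphi$ maps the relator loop into the cone $K(gG_X)$.
Thus $\varphi_*$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1_1}]
Part (1) follows from Proposition~\ref{prop3_1} and Lemmas~\ref{lem4_1} and~\ref{lem4_2}.
Left multiplication by $g\in G$ preserves inclusions and types, so it maps $Q(A,B)$ isometrically onto $Q(gA,gB)$.
This gives an isometric action.
It is cocompact because each cube is a translate of one of the finitely many cubes $Q(G_X,G_Y)$.
An element preserving $Q(gG_X,gG_Y)$ fixes its least vertex $gG_X$, so it lies in $gG_Xg^{-1}$.
Conversely, $gG_Xg^{-1}$ fixes every vertex $gG_Z$ with $X\subseteq Z\subseteq Y$, so it fixes the cube pointwise.
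This proves (2) and (3).
\end{proof}

\section{Proof of Theorem \ref{thm1_2}}\label{sec5}

We use the link condition in the following form (see \cite[Theorems II.5.4 and II.5.20]{BH99}).

\begin{thm}[Gromov \cite{Gro87}]\label{thm5_1}
For a connected and simply connected cube complex that is locally regular and of finite dimension, being CAT(0) is equivalent to all vertex links being flag.
\end{thm}

Fix a vertex $B=gG_X$ of $\Xi_\DD$.
We identify the vertices of $\Link_B(\Xi_\DD)$ with the neighbors of $B$ along $1$-cubes.
A neighbor is either \emph{lower}, that is, contained in $B$, or \emph{upper}, that is, of the form $gG_{X\cup\{y\}}$ with $y\notin X$ and $X\cup\{y\}\in\DD$.

\begin{lem}\label{lem5_2}
Let $p,q\ge0$.
Lower neighbors $A_1,\dots,A_p$ and upper neighbors $gG_{X\cup\{y_j\}}$, $1\le j\le q$, span a simplex of $\Link_B(\Xi_\DD)$ if and only if
\[
B\cap A_1\cap\dots\cap A_p\ne\emptyset
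\qquad\text{and}\qquad
Y:=X\cup\{y_1,\dots,y_q\}\in\DD.
\]
\end{lem}

\begin{proof}
They span a simplex exactly when they lie, together with $B$, in some cube $Q(A',B')$.
In that case the intersection contains $A'$ and the type of $B'$ contains $Y$, so both conditions hold.
Conversely, if $h$ is in the intersection and $Y\in\DD$, then $Q(\{h\},hG_Y)$ is such a cube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1_2}]
By Theorems~\ref{thm1_1} and~\ref{thm5_1}, we have to show that $\DD$ is flag exactly when all vertex links of $\Xi_\DD$ are.
The vertex $\{1\}$ has no lower neighbors, and by Lemma~\ref{lem5_2} its link is isomorphic to $\DD$.
This gives one implication.

Now let $\DD$ be flag, and take finitely many pairwise adjacent vertices of $\Link_B(\Xi_\DD)$, written as in Lemma~\ref{lem5_2}.
The cosets $B,A_1,\dots,A_p$ meet pairwise, so they have a common element by Corollary~\ref{corl2_4}(2).
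Any two elements of $Y$ lie in $X$ or in a set $X\cup\{y_i,y_j\}$, where possibly $i=j$.
All these sets belong to $\DD$, which is flag, so $Y\in\DD$.
By Lemma~\ref{lem5_2}, the chosen vertices span a simplex.
\end{proof}

\end{document}
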